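# Kronecker and plethysm coefficients in time linear in the dimension ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algorithms of Bravyi et al. and of Larocca and Havlíček compute a Kronecker or plethysm coefficient exactly, in time polynomial in $n$ and in a ratio $R$ of dimensions. We give classical randomized algorithms that compute both coefficients exactly in time $(1+R)\,n^{O(1)}$, for all partitions. This proves a conjecture of Panova for Kronecker coefficients and answers her corresponding question for plethysm. It also shows that these quantum algorithms give no superpolynomial speedup for exact computation on any family of inputs. The main new ingredient is a dimension gap for restrictions and tensor products of representations of $S_n$.

## 1. Introduction

Let $f^\lambda$ be the dimension of the irreducible $S_n$-module $S^\lambda$. For $\lambda,\mu,\nu\vdash n$, the Kronecker coefficient and its dimension ratio are
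$$g(\lambda,\mu,\nu)=\langle s_\lambda,s_\mu*s_\nu\rangle,\qquad R_K=\frac{f^\mu f^\nu}{f^\lambda}.$$
For $\mu\vdash d$, $\nu\vdash m$ and $\lambda\vdash n=dm$, the plethysm coefficient and its dimension ratio are
$$a^\lambda_{\mu\nu}=\langle s_\lambda,s_\mu[s_\nu]\rangle,\qquad R_P=\frac{f^\lambda}{f^\mu (f^\nu)^d}.$$

Following Bravyi, Chowdhury, Gosset, Havlíček and Zhu [BCGHZ], Larocca and Havlíček [LH] gave quantum algorithms that determine these coefficients from $O(R_K^2)$ and $O(R_P^2)$ samples. They conjectured that polynomial-time randomized classical algorithms do not exist when the ratio is polynomial.

### Previous results

Polynomial-time classical algorithms were known in the following cases.

- For $g(\lambda,\mu,\nu)$ when all three partitions have boundedly many rows (Christandl–Doran–Walter [CDW], Pak–Panova [PP]).
- For $g(\lambda,\mu,\nu)$ when $f^\nu\le n^k$, in time $O_k(n^{4k^2+1}\log n)$ (Panova [Pa]).
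- For $a^\lambda_{\mu\nu}$ when $\mu,\nu$ are single rows, $\lambda_1\ge\ell(\lambda)$ and $f^\lambda\le n^k$ [Pa].
- For $a^\lambda_{\mu\nu}$ when $|\mu|$ and $\ell(\lambda)$ are bounded (Christandl–Harrow–Panova–Posta–Walter [CHPPW]; see also [KM]).

Ikenmeyer [Ik] computes a Littlewood–Richardson coefficient $c$ in time $(1+c^2)\,n^{O(1)}$. On the other hand, computing $g$ is $\#\mathsf P$-complete even when one partition has two rows (Lauda–Panova [LP]).

These cases do not exhaust the inputs with polynomial ratio. For example, take any $\gamma\vdash k$, and let $\rho$ be the rectangle with $k$ rows of length $k^2$. Complete $\gamma,\rho,\rho\cup\gamma$ to partitions $\mu,\nu,\lambda$ of $n=k^4$ by adding a first row. Then $g=1$ by the Murnaghan–Littlewood theorem and $R_K=O(1)$ by the hook formula. All three dimensions are superpolynomial, and all three Durfee squares may be unbounded.

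Panova conjectured that $g$ can always be computed classically in time $R_K\,n^{O(1)}$ [Pa, Conjecture 1.3]. She asked whether $a^\lambda_{\mu\nu}$ can be computed in time $R_P\,n^{O(1)}$ [Pa, Question 1].

### New results

**Theorem A.** There is a classical randomized algorithm which, given any $\lambda,\mu,\nu\vdash n$, runs in time $(1+R_K)\,n^{O(1)}$ and outputs $g(\lambda,\mu,\nu)$ with probability at least $1-2^{-n}$.

**Theorem B.** The same holds for $a^\lambda_{\mu\nu}$, with running time $(1+R_P)\,n^{O(1)}$. Moreover, for every $\varepsilon>0$ there is $d_0$ such that, for $|\mu|\ge d_0$, the coefficient can be computed deterministically in time $(1+R_P)^\varepsilon\, n^{O_\varepsilon(1)}$.

These theorems settle Panova's conjecture and question in the bounded-error model, which is the model of [LH]. They disprove the plethysm conjecture [LH, Conjecture 1]. They also disprove the general form of the Kronecker conjecture, stated in a footnote of [LH], which had survived [Pa]. Lemma 4.2 gives the bound conjectured for Littlewood–Richardson coefficients in [Pa, Conjecture 4.6], in the same model.

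The representation theory behind Theorem A is the following. Let $N(\mu)$ be the number of Young diagrams contained in $\mu$.

**Theorem C.** For every $C$ there is $\delta>0$ with the following property. If no row or column of $\mu,\nu\vdash n$ is longer than $\delta n$, then every constituent $S^\lambda$ of $S^\mu\otimes S^\nu$ satisfies
$$f^\lambda\le n^{O_C(1)}\,\frac{f^\mu f^\nu}{(N(\mu)N(\nu))^{C}}.$$

**Method.** If neither factor has a long row or column, Theorem C says that a nonzero coefficient forces $R_K$ to be so large that we can afford linear algebra indexed by all subdiagrams. Otherwise we split off the long rows and columns by a signed identity that increases total dimension by only a constant factor. We decompose the result by sampling standard tableaux, and discard every summand too small to contain $S^\lambda$. After $O(\log n)$ rounds only the first case and cases of bounded size remain.

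**Scope.** The exponents of $n$ are large, and we do not exclude polynomial quantum speedups. We do not treat additive approximation of $g/R_K$ when $R_K$ is superpolynomial. Nor do we treat the induction variant of the plethysm algorithm in [LH], whose cost is a different ratio.

## 2. Preliminaries

Our reference for symmetric functions is [Mac]. Logarithms are natural, and $\log^+=\max(\log,0)$. Write $A\le B$ if $B-A$ is Schur positive. For $A$ homogeneous of degree $n$, put
$$\dim A=\langle A,h_1^n\rangle,\qquad P(A)=\dim A/n!.$$
Then $P(AB)=P(A)P(B)$ and $\dim(A*B)=\dim A\cdot\dim B$.

Let $c^\mu_{\alpha^1\dots\alpha^b}=\langle s_\mu,s_{\alpha^1}\cdots s_{\alpha^b}\rangle$. This is the multiplicity of $S^{\alpha^1}\otimes\dots\otimes S^{\alpha^b}$ in the restriction of $S^\mu$ to a Young subgroup. Littlewood's identity states that
$$s_\mu*(A_1\cdots A_b)=\sum_{|\alpha^l|=\deg A_l}c^\mu_{\alpha^1\dots\alpha^b}\prod_l(s_{\alpha^l}*A_l).\tag{1}$$

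We use three forms of the hook formula. If $\gamma$ has at most $k$ rows, then
$$P(s_\gamma)=\prod_{i\le k}\frac1{\gamma_i!}\prod_{i<j\le k}\frac{\gamma_i-\gamma_j+j-i}{\gamma_i+j-i}.\tag{2}$$
Hence, for $r\ge\kappa_1$,
$$\frac{P(h_rs_\kappa)}{P(s_{(r,\kappa)})}=\prod_{u\ge1}\frac{r+u}{r+u-\kappa_u}.\tag{3}$$
Finally, suppose $\tau_p\ge q\ge\tau_{p+1}$, where $\tau_0=\infty$. Put $x_i=\tau_i-q+p-i$ for $i\le p$ and $y_j=\tau'_j-p+q-j$ for $j\le q$. Then
$$P(s_\tau)=\frac{\prod_{i<i'}(x_i-x_{i'})\prod_{j<j'}(y_j-y_{j'})}{\prod_i x_i!\,\prod_j y_j!\,\prod_{i,j}(x_i+y_j+1)}.\tag{4}$$

**The lines of a partition.** Remove the first row of $\mu$ if $\mu_1\ge\mu_1'$, and otherwise remove its first column. Repeat until nothing is left. We call the removed pieces the *lines* of $\mu$. Each has a type, row or column, and their lengths satisfy $r_1\ge\dots\ge r_k$. The diagram present at step $i$ fits in an $r_i\times r_i$ square, so
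$$m_i:=r_i+\dots+r_k\le r_i^2.$$
Let $Y_i(w)$ be $h_w$ if line $i$ is a row and $e_w$ if it is a column. By Pieri's rule, $s_\mu\le\prod_iY_i(r_i)$. Define
$$H(\mu)=\prod_i(r_i+1),\qquad \Sigma(\mu)=\frac{\dim\prod_iY_i(r_i)}{f^\mu}=\frac1{P(s_\mu)\prod_i r_i!}\ge1.$$
A subdiagram meets each line in an initial segment, so $N(\mu)\le H(\mu)$.

## 3. The dimension gap

**Theorem 3.1.** There is $b_0$ such that for each integer $b\ge b_0$ there is $c_b>0$ with the following property. If $\mu\vdash n$, $c^\mu_{\alpha^1\dots\alpha^b}>0$, and $n/(2b)\le|\alpha^l|\le 2n/b$ for all $l$, then
$$\frac{f^\mu}{f^{\alpha^1}\cdots f^{\alpha^b}}\ \ge\ c_b\,(n+1)^{-b}\;\Sigma(\mu)\,H(\mu)^{b/6}.$$

The factor $\Sigma(\mu)$ is what allows us to pass to tensor products. The next corollary implies Theorem C.

**Corollary 3.2.** Let $b\ge b_0$. If no row or column of $\mu,\nu\vdash n$ is longer than $n/(4b)$, and $s_\lambda\le s_\mu*s_\nu$, then
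$$\frac{f^\mu f^\nu}{f^\lambda}\ge c_b(n+1)^{-b}\,(H(\mu)H(\nu))^{b/12}.$$

*Proof.* Divide the lines of $\nu$ into $b$ consecutive groups, ending group $l$ when the total length first reaches $ln/b$. Each group has size between $3n/(4b)$ and $5n/(4b)$. Let $A_l$ be the product of the factors $Y_i(r_i)$ of $\nu$ in group $l$. Then $s_\nu\le A_1\cdots A_b$, and this product has dimension $\Sigma(\nu)f^\nu$.

So $s_\lambda$ occurs in some term of (1), and for that term $f^\lambda\le\Sigma(\nu)f^\nu\prod_l f^{\alpha^l}$. Theorem 3.1 gives
$$\frac{f^\mu f^\nu}{f^\lambda}\ge c_b(n+1)^{-b}\,\frac{\Sigma(\mu)}{\Sigma(\nu)}\,H(\mu)^{b/6}.$$
Exchange $\mu$ and $\nu$, and take the geometric mean of the two bounds. ∎

To prove Theorem 3.1 we need to measure the effect of lines of nearly equal length. Put $\eta=6^{-8}$.

**Lemma 3.3.** Let $x_1\ge\dots\ge x_k>0$ be real, and let $t_{ij}=(x_i-x_j+j-i)/x_i$ for $i<j$. If $s_\gamma\le h_{w_1}\cdots h_{w_k}$, then
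$$P(s_\gamma)\prod_i x_i^{w_i}e^{-x_i}\le\exp\Big(-\frac1{72}\sum_{i<j}\log^+\frac{\eta}{t_{ij}}\Big).$$

*Proof.* The partition $\gamma$ has at most $k$ rows and dominates $w$. Hence $\prod x_i^{w_i}\le\prod x_i^{\gamma_i}$. Put $\epsilon_i=\min(1,|\gamma_i/x_i-1|)$. The inequalities $a!\ge(a/e)^a$ and $a\log(a/x)\ge2a-2\sqrt{ax}$ give
$$x_i^{\gamma_i}e^{-x_i}/\gamma_i!\le e^{-(\sqrt{\gamma_i}-\sqrt{x_i})^2}\le e^{-x_i\epsilon_i^2/9}.$$
By (2), the left side in the lemma is therefore at most $e^{-S_1-S_2}$, where
$$S_1=\frac19\sum_ix_i\epsilon_i^2,\qquad S_2=\sum_{i<j}\log\frac1{v_{ij}},\qquad v_{ij}=\frac{\gamma_i-\gamma_j+j-i}{\gamma_i+j-i}\le1.$$

Consider a pair $i<j$ with $t=t_{ij}\le\eta$. Suppose first that $\epsilon_i,\epsilon_j\le t^{1/4}$. Then the numerator of $v_{ij}$ is at most $3t^{1/4}x_i$ and the denominator is at least $x_i/2$. So $v_{ij}\le6t^{1/4}\le t^{1/8}$. The sum of $\log(1/t_{ij})$ over these pairs is at most $8S_2$.

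Charge every other pair with $t\le\eta$ to an index $l\in\{i,j\}$ such that $t<\epsilon_l^4$. Since $x_i\le2x_l$, we have $t\ge u/(2x_l)$, where $u=j-i$. For each $u$, at most two pairs are charged to $l$. Their values of $\log(1/t)$, over all $u$, sum to at most
$$2\int_0^{2x_l\epsilon_l^4}\log\frac{2x_l}{u}\,du=4x_l\epsilon_l^4\Big(1+4\log\frac1{\epsilon_l}\Big)\le8x_l\epsilon_l^2.$$
Thus $\sum\log^+(\eta/t_{ij})\le72S_1+8S_2$. ∎

### Proof of Theorem 3.1

Put $L=2e^{33}$ and assume $b\ge L^2$. Constants in $O(\cdot)$ are absolute, and those in $O_b(\cdot)$ may depend on $b$. Write $H=H(\mu)$, $\Sigma=\Sigma(\mu)$, $n_l=|\alpha^l|$ and $q_l=n_l/n$. Define $X$ by
$$e^{-X}=\prod_ir_i!\ \prod_l q_l^{n_l}P(s_{\alpha^l}).$$
The vector $(n_l)$ is a mode of the multinomial distribution with parameters $n$ and $(q_l)$, so its probability is at least $(n+1)^{-b}$. Hence
$$\frac{f^\mu}{\prod_lf^{\alpha^l}}=\binom{n}{n_1,\dots,n_b}\prod_lq_l^{n_l}\cdot\frac{e^X}{\Sigma}\ \ge\ (n+1)^{-b}\,\frac{e^X}{\Sigma}.\tag{5}$$

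We compare $X$ and $\log\Sigma$ using three statistics. The first is $\log H$.

For the second, let $i_0$ be the first index with $m_i\ge Lr_i^2/b$, and put $m_*=m_{i_0}$. If there is no such index, put $i_0=k+1$ and $m_*=0$.

The third is
$$E=\sum_{\substack{i<j\\ \text{same type}}}\log^+\frac\eta{t_{ij}},\qquad\text{where now}\quad t_{ij}=\frac{r_i-r_j+2b(j-i)}{r_i}.$$

**Step 1: lower bounds for $X$.** We show that
$$X\ge\frac b3\log H-O_b(1),\qquad X\ge16m_*,\qquad X\ge\frac{b}{72}E-2\log H.\tag{6}$$

Restrict the inclusion $s_\mu\le\prod Y_i(r_i)$ to the Young subgroup. This gives a nonnegative integer matrix $(w_{il})$, with row sums $r_i$ and column sums $n_l$, such that
$$s_{\alpha^l}\le\prod_iY_i(w_{il})\quad\text{for all }l.\tag{7}$$
Put $x_{il}=q_lr_i$, and consider the multinomial probabilities
$$\pi_i=r_i!\prod_l\frac{q_l^{w_{il}}}{w_{il}!}=\frac{r_i!\,e^{r_i}}{r_i^{r_i}}\prod_l\frac{x_{il}^{w_{il}}e^{-x_{il}}}{w_{il}!}\le1.$$

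*First bound.* By (7), $e^{-X}\le\prod\pi_i$. We have $r!\,e^r/r^r\le e\sqrt r$, and every atom of the Poisson distribution of mean $x$ is at most $x^{-1/2}$. Therefore
$$\pi_i\le e\sqrt{r_i}\,(2b/r_i)^{b/2}.$$
This is at most $(r_i+1)^{-b/3}$ once $r_i$ exceeds a constant depending on $b$. The shorter lines have total size $O_b(1)$, because $m_i\le r_i^2$. The first bound follows.

*Second bound.* We may assume $m_*>0$. Let $z_l=\sum_{i\ge i_0}w_{il}$. By (7), there is $\gamma\vdash z_l$ with $s_{\alpha^l}\le s_\gamma\prod_{i<i_0}Y_i(w_{il})$. Since $f^\gamma\le\sqrt{z_l!}$, we obtain
$$e^{-X}\le\prod_{i<i_0}\pi_i\prod_{i\ge i_0}r_i!\prod_l\frac{q_l^{z_l}}{\sqrt{z_l!}}\le\frac{r_{i_0}^{m_*}(2/b)^{m_*/2}}{\sqrt{m_*!}}\le\Big(\frac{2e}{L}\Big)^{m_*/2}=e^{-16m_*}.$$
Here we used $\prod_lq_l^{z_l}/z_l!\le1/m_*!$ and $r_{i_0}^2\le bm_*/L$.

*Third bound.* Since $e\sqrt r\le(r+1)^2$,
$$e^{-X}\le H^2\prod_l\Big(P(s_{\alpha^l})\prod_ix_{il}^{w_{il}}e^{-x_{il}}\Big).$$
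Fix $l$. By (7), $s_{\alpha^l}\le s_\gamma s_{\zeta'}$ for some $\gamma,\zeta$ with $s_\gamma\le\prod_{i\text{ row}}h_{w_{il}}$ and $s_\zeta\le\prod_{i\text{ column}}h_{w_{il}}$. Then $P(s_{\alpha^l})\le P(s_\gamma)P(s_\zeta)$.

Apply Lemma 3.3 to the rows and to the columns separately. Reindexing can only decrease $j-i$, and $1/q_l\le2b$. So the numbers $t_{ij}$ of the lemma are at most the present ones. Each of the $b$ factors is therefore at most $e^{-E/72}$. This proves (6).

**Step 2: an upper bound for $\Sigma$.** Put $U_i=m_i/r_i$. We show that
$$\log\Sigma\le m_*\log4+E+O(\log b)\sum_{i<i_0}U_i.\tag{8}$$

By telescoping, $\Sigma$ is a product of one factor (3) for each line. Consider line $i$, which by symmetry we take to be a row. Let $r=r_i$, and let $\kappa$ be the diagram left after its removal. It has fewer than $r$ rows, each of length at most $r$. So the factor (3) is at most $\binom{2r}r\le4^r$. This accounts for the lines $i\ge i_0$.

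Now let $i<i_0$, so that $U:=U_i<Lr/b\le r/16$. The rows with $\kappa_u\le r/2$ contribute at most $\sum2\kappa_u/r\le2U$ to the logarithm of (3).

A row with $\kappa_u>r/2$ has $u<2U$. We claim that it is later removed as a row, say as line $j$, with
$$j-i\le4U,\qquad r_j\ge\kappa_u-4U.$$
Indeed, while it survives it loses at most one cell per step. If it survived the next $\lfloor4U\rfloor$ steps, it would stay longer than $r/4$. The next $\lfloor4U\rfloor+1$ lines would then all be longer than $r/4$, contradicting $|\kappa|<Ur$. This proves the claim. Different rows $u$ give different lines $j$.

By the claim,
$$r\,t_{ij}\le r-\kappa_u+12bU\le\frac{12bU}u\,(r+u-\kappa_u).$$
Since $r+u\le2r$, it follows that
$$\log\frac{r+u}{r+u-\kappa_u}\le\log\frac{24bU}{\eta u}+\log^+\frac\eta{t_{ij}}.$$
The first terms sum over $u<2U$ to $O(U\log b)$. The second terms, over all $i$ and $u$, sum to at most $E$. This proves (8).

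**Step 3: the sum of the $U_i$.** For $s$ a power of two, let $k_s$ be the number of $i<i_0$ with $s\le r_i<2s$. If $k_s>0$, the first such $i$ gives
$$k_ss+m_*\le m_i<4Ls^2/b.\tag{9}$$
Summing over those $s$ with $k_s>0$, we get
$$\sum_{i<i_0}U_i\le\sum_sk_s\Big(\frac{m_*}s+\sum_{s'\le s}\frac{2s'}sk_{s'}\Big)\le5\sum_sk_s^2+\sum_s\frac{m_*^2}{s^2}\le5\sum_sk_s^2+O(m_*/b).$$
The middle inequality is Cauchy–Schwarz. The last one sums a geometric series using (9).

Divide the lines counted by $k_s$ into blocks according to three data: their type, their length in intervals of width $\eta s/6$, and their index in real intervals of width $\eta s/(12b)$. The indices are consecutive and $k_s<4Ls/b$, so there are $O(1)$ blocks for each $s$.

Two lines in one block have $t_{ij}\le\eta/3$, so they contribute at least $1$ to $E$. By Cauchy–Schwarz,
$$\sum_sk_s^2=O(E+i_0-1).$$
Also, $i<i_0$ implies $r_i>b/L\ge\sqrt b$. Hence $(i_0-1)\log b\le2\log H$. For large $b$, inequality (8) now gives
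$$\log\Sigma\le2m_*+O(E\log b+\log H).$$

**Step 4: conclusion.** By (6), $2m_*\le X/8$, and both $\log H$ and $E$ are at most $O(X/b)+O_b(1)$. So $\log\Sigma\le X/4+O_b(1)$ once $b$ exceeds an absolute constant $b_0$. Therefore
$$e^X/\Sigma\ \ge\ \Sigma\,e^{X/2-O_b(1)}\ \ge\ c_b\,\Sigma\,H^{b/6}.$$
Together with (5), this proves the theorem. ∎

## 4. Two ways to compute

From now on $n$ is the size of the original input. All shapes have at most $n$ cells and fit in an $n\times n$ square.

### Linear algebra on subdiagrams

**Lemma 4.1.** The following can be computed deterministically:

(a) $\langle s_\lambda,\ s_\omega\cdot(s_\alpha*s_\beta)\rangle$, in time $(N(\alpha)N(\beta))^3\,n^{O(1)}$;

(b) $a^\lambda_{\mu\nu}$, in time $N(\lambda)^3\,n^{O(1)}$.

*Proof.* The functions $s_\gamma$ with $\gamma\not\subseteq\alpha$ span an ideal in the ring of symmetric functions. The quotient $Q_\alpha$ has dimension $N(\alpha)$. The Murnaghan–Nakayama rule gives the matrix of multiplication by each power sum $p_j$ on $Q_\alpha$.

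Suppose we know the images of $p_1,\dots,p_n$ under a homomorphism to a commutative matrix algebra. Then we can find the image of a skew Schur function with $n^{O(1)}$ matrix operations. We use Newton's identities, the Jacobi–Trudi formula, and a division-free determinant algorithm [Be].

For (a), apply this to $s_{\lambda/\omega}$ and the homomorphism $p_j\mapsto p_j\otimes p_j\in Q_\alpha\otimes Q_\beta$. The coefficient of $s_\alpha\otimes s_\beta$ in the image is $\langle s_{\lambda/\omega},s_\alpha*s_\beta\rangle$, which is the required number.

For (b), work in $Q_\lambda$. Compute $p_k[s_\nu]$ as the image of $s_\nu$ under $p_j\mapsto p_{jk}$. Then compute the image of $s_\mu$ under $p_k\mapsto p_k[s_\nu]$, and read off the coefficient of $s_\lambda$.

The answers lie in $[0,n!]$, and we divide only by integers at most $n$. So we can work modulo the first $n$ primes above $n$ and use Chinese remaindering. ∎

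In particular, $g$ is computable in polynomial time when two of the partitions have bounded Durfee size. This includes the case raised in [Pa, §7.5].

### Listing large summands

Consider a decomposition $A=\sum_ic_iA_i$ into nonzero characters, with positive integer coefficients. Call it *listable* if, given $0<\varepsilon\le1$, we can output all pairs $(A_i,c_i)$ with $\dim A_i\ge\varepsilon\dim A$ in randomized time $n^{O(1)}/\varepsilon$. We use two rules.

- Multiplying a listable decomposition by a fixed nonzero Schur-positive function, in the ordinary or the Kronecker product, gives a listable decomposition. The relative dimensions do not change.
- If each $A_i$ in a listable decomposition has a listable decomposition, the refinement is listable. Refine each listed $A_i$ with parameter $\varepsilon\dim A/\dim A_i$. The total time is $n^{O(1)}\sum_i\dim A_i/(\varepsilon\dim A)\le n^{O(1)}/\varepsilon$.

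The second rule will be nested only a bounded number of times.

**Lemma 4.2.** The following decompositions are listable:

(a) the Schur expansion of a skew Schur function $s_D$, and hence of a product of Schur functions;

(b) the restriction of $S^\mu$ to a Young subgroup, and hence the decomposition (1) for nonzero Schur-positive $A_l$.

*Proof.* (a) Label a standard tableau of shape $D$ by the RSK recording tableau of its row reading word. The tableaux with a given label form a dual equivalence class. A class whose label has shape $\kappa$ contains exactly $f^\kappa$ tableaux, and there are exactly $\langle s_D,s_\kappa\rangle$ such classes [Ha].

Aitken's determinant counts the standard tableaux of any skew shape. So we can unrank the tableaux of shape $D$ in polynomial time, placing one entry at a time. Thus one polynomial-time trial with fair coins returns a uniform tableau with probability at least $1/2$, and otherwise returns nothing.

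Make $\lceil4n^3/\varepsilon\rceil$ trials. A class of size at least $\varepsilon\dim s_D$ is missed with probability at most $e^{-2n^3}$, and there are at most $n!$ classes. For each observed shape $\kappa$ with $f^\kappa\ge\varepsilon\dim s_D$, output the number of distinct labels of that shape. The output is correct with probability at least $1-e^{-n^3}$.

(b) Cut a standard tableau of shape $\mu$ into the skew tableaux formed by consecutive intervals of entries, of the prescribed sizes. Label it by the resulting chain of shapes and the labels of the pieces. A class of type $(\alpha^1,\dots,\alpha^b)$ has $\prod f^{\alpha^l}$ elements, and there are $c^\mu_{\alpha^1\dots\alpha^b}$ such classes. Sample as in (a). The corresponding term of (1) also has relative dimension $\prod f^{\alpha^l}/f^\mu$. ∎

This is our only use of randomness. We analyze the algorithms assuming that all calls to Lemma 4.2 succeed, and stop them if they exceed their time bounds. These bounds are at most $n!\,n^{O(1)}$, so the total error probability is below $2^{-n}$ for large $n$. Bounded $n$ is handled directly.

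**Lemma 4.3.** Fix $K$. If $\tau$ has Durfee size at most $K$, then the Schur expansion of $s_\alpha*s_\tau$ is listable.

*Proof.* Let $(x\mid y)$ be the Frobenius coordinates of $\tau$. Giambelli's formula says that $s_\tau=\det[s_{(x_i\mid y_j)}]$. Expand each hook using
$$s_{(a\mid c)}=\sum_{t=0}^c(-1)^th_{a+1+t}\,e_{c-t}$$
if $a\ge c$, and using the conjugate formula if $a<c$. In both cases each product has $P$-value at most $1/(a!\,c!)$. By (4), $P(s_\tau)\ge n^{-K^2}/\prod x_i!\,y_i!$. So $s_\tau$ is a signed sum of $n^{O(1)}$ products $M$ of functions $h_t$ and $e_t$, each with $\dim M\le n^{K^2}f^\tau$.

For $\gamma\vdash t$ we have $s_\gamma*h_t=s_\gamma$ and $s_\gamma*e_t=s_{\gamma'}$. By (1) and Lemma 4.2, the Schur expansion of each $s_\alpha*M$ is therefore listable. List it with parameter $\varepsilon n^{-K^2}$. This gives the coefficient in $s_\alpha*M$ of every $s_\theta$ with $f^\theta\ge\varepsilon f^\alpha f^\tau$. Add these coefficients with their signs. ∎

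## 5. Kronecker coefficients

We will split off long lines for $O(\log n)$ rounds, so each round may lose only a constant factor. This is achieved by cutting at a gap in the line lengths.

**Lemma 5.1.** For each $0<\delta<1$ there are constants $K,m_0,\Gamma\ge1$ with the following property. Let $\beta\vdash m>m_0$ have a row or column longer than $\delta m$. Then in polynomial time one can compute an identity
$$s_\beta=\sum_ic_i\,s_{\tau^i}\,s_{D_i}$$
with nonzero integers $c_i$. Each $\tau^i$ has Durfee size at most $K$, each skew shape $D_i$ has at most $(1-\delta)m$ cells, and
$$\sum_i|c_i|\dim(s_{\tau^i}s_{D_i})\le\Gamma f^\beta.$$

*Proof.* Put $K=\lceil2/\delta\rceil$, $\epsilon=\delta/(2K)$ and $m_0=4K/\epsilon$. Let $r_i$ be the line lengths of $\beta$, padded with zeros. We have $r_1>\delta m$ and $r_{K+1}\le m/(K+1)<\delta m/2$. So some $k\le K$ satisfies
$$r_k-r_{k+1}\ge\epsilon m\ge4K.$$
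The first $k$ lines consist of $p$ rows and $q$ columns. Let $\tau$ be their union, which is the union of the first $p$ rows and first $q$ columns of $\beta$. Let $\kappa$ be the remaining diagram. Then $|\kappa|\le(1-\delta)m$, and all rows and columns of $\kappa$ have length at most $r_{k+1}$.

*The identity.* We use Bernstein's operators [Mac, I.5, Example 29] and their conjugates:
$$\mathsf B_a=\sum_{t\ge0}(-1)^th_{a+t}e_t^\perp,\qquad\mathsf C_a=\sum_{t\ge0}(-1)^te_{a+t}h_t^\perp.$$
They attach a first row, respectively a first column, of length $a$ to a Schur function. They satisfy $\mathsf B_a\mathsf B_c=-\mathsf B_{c-1}\mathsf B_{a+1}$, and likewise for $\mathsf C$. With $a_i=\beta_i$ and $a'_j=\beta'_j-p$, we have
$$s_\beta=\mathsf B_{a_1}\cdots\mathsf B_{a_p}\mathsf C_{a'_1}\cdots\mathsf C_{a'_q}\,s_\kappa.$$
The coproduct formula for $e_t$ gives $\mathsf B_a(FG)=\sum_t(-1)^t\,\mathsf B_{a+t}(F)\,e_t^\perp G$, and similarly for $\mathsf C_a$. Applying these rules to $1\cdot s_\kappa$ yields
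$$s_\beta=\sum_{t\in\mathbb N^p,\ u\in\mathbb N^q}(-1)^{T}S_{t,u}\cdot(e_{t_1}\cdots e_{t_p}h_{u_1}\cdots h_{u_q})^\perp s_\kappa,\tag{10}$$
where $T=|t|+|u|\le|\kappa|$ and
$$S_{t,u}=\mathsf B_{a_1+t_1}\cdots\mathsf B_{a_p+t_p}\mathsf C_{a'_1+u_1}\cdots\mathsf C_{a'_q+u_q}\,1.$$

Let $(x,y)$ be the coordinates of $\tau$ in (4). By the commutation relations, $S_{t,u}$ is zero or $\pm s_{\tilde\tau}$, where the coordinates of $\tilde\tau$ are the decreasing rearrangements of $x+t$ and $y+u$. In particular $\tilde\tau$ has Durfee size at most $K$.

Expand $e_{t_1}\cdots h_{u_q}$ into Schur functions $s_\theta$ by Pieri's rule. This takes polynomial time, since all shapes involved have Durfee size at most $K$. As $s_\theta^\perp s_\kappa=s_{\kappa/\theta}$, identity (10) takes the required form. The Pieri coefficients are nonnegative, so it remains to bound the sum of the absolute $P$-values of the terms of (10).

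*The first factor.* All $x_i,y_j$ are at least $r_k-K$. On passing to $x+t$ and $y+u$, each difference in the numerator of (4) grows in absolute value by a factor of at most $1+T$. Hence
$$|P(S_{t,u})|\le(1+T)^{K^2}(r_k-K)^{-T}P(s_\tau).\tag{11}$$

*The second factor.* The formulas of Okounkov and Olshanski [OO, Theorems 8.1 and 11.1], in the case of one row, give for any partition $\gamma$
$$\frac{P(h_j^\perp s_\gamma)}{P(s_\gamma)}=\sum_{i_1\le\dots\le i_j}(\gamma_{i_1}-j+1)(\gamma_{i_2}-j+2)\cdots\gamma_{i_j}.$$
Read from right to left, the factors start nonnegative and fall by at most one at each step. So each product is zero or has only positive factors. The sum is therefore at most $h_j(\gamma_1,\gamma_2,\dots)$.

Put $\ell=r_k-\epsilon m/2$. For $\gamma\subseteq\kappa$ we have $\ell-\gamma_i\ge\epsilon m/2$, and so
$$h_j(\gamma_1,\gamma_2,\dots)\le\ell^j\prod_i(1-\gamma_i/\ell)^{-1}\le e^{2/\epsilon}\ell^j.$$
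By conjugation the same bound holds for $e_j^\perp$. Iterating, the second factor in (10) has $P$-value at most $e^{2K/\epsilon}\ell^TP(s_\kappa)$.

Since $\ell/(r_k-K)\le1-\epsilon/4$, this bound and (11) give a convergent series over $t,u$. The total is $O_\delta(1)\,P(s_\tau)P(s_\kappa)$.

*Comparison with $\beta$.* The cells of $\kappa$ and of the $p\times q$ rectangle have the same hook lengths in $\beta$ as in $\kappa$ and $\tau$. For $i\le p$, the hook of the cell $(i,q+j)$ is longer in $\beta$ than in $\tau$ by $\kappa'_j$. If $\kappa'_j>0$, its hook length in $\tau$ is at least $r_k-K-r_{k+1}\ge\epsilon m/2$. The same holds with rows and columns exchanged. Thus
$$P(s_\tau)P(s_\kappa)\le e^{2K/\epsilon}P(s_\beta),$$
which completes the proof. ∎

### Proof of Theorem A

Fix an integer $b\ge\max(b_0,36)$ and put $\delta=1/(4b)$. Take $K,m_0,\Gamma$ from Lemma 5.1. All of these are absolute constants.

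A *term* is an expression $A=s_\omega\cdot(s_\alpha*s_\beta)$ of degree $n$. Its *size* is $m=|\alpha|=|\beta|$. It is *active* if $m>m_0$ and $\alpha$ or $\beta$ has a row or column longer than $\delta m$.

We maintain a combination $\sum z_AA$ of terms, with nonzero integer coefficients, such that
$$g(\lambda,\mu,\nu)=\sum z_A\langle s_\lambda,A\rangle.\tag{12}$$
Its *mass* is $\sum|z_A|\dim A$. We start with the single term $s_\mu*s_\nu$, of mass $f^\mu f^\nu$. A Schur-positive function of dimension less than $f^\lambda$ does not contain $s_\lambda$, so it can be discarded without changing (12).

**One round.** Process every active term $A$ as follows. By symmetry, suppose $\beta$ has the long line. Lemma 5.1 gives
$$A=\sum_ic_iA_i,\qquad A_i=s_\omega\cdot\big(s_\alpha*(s_{\tau^i}s_{D_i})\big),\qquad\sum_i|c_i|\dim A_i\le\Gamma\dim A.$$
Decompose each $A_i$ in four steps.

1. Expand $s_{D_i}$ into Schur functions $s_\kappa$.
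2. Use (1) to expand $s_\alpha*(s_{\tau^i}s_\kappa)$ into products $(s_{\alpha^1}*s_{\tau^i})(s_{\alpha^2}*s_\kappa)$.
3. Expand $s_{\alpha^1}*s_{\tau^i}$ into Schur functions $s_\theta$.
4. Expand $s_\omega s_\theta$ into Schur functions $s_{\tilde\omega}$.

By Lemmas 4.2 and 4.3, this is a listable decomposition of $A_i$ into terms $s_{\tilde\omega}\cdot(s_{\alpha^2}*s_\kappa)$, each of size at most $(1-\delta)m$. List the terms of dimension at least $f^\lambda$ and discard the others. Processing $A$ takes time $n^{O(1)}(1+\dim A/f^\lambda)$.

A round preserves (12) and multiplies the mass by at most $\Gamma$. After at most $1+\delta^{-1}\log n$ rounds no term is active. So the mass is always at most $n^{O(1)}f^\mu f^\nu$. Every retained term has dimension at least $f^\lambda$. Hence all rounds together take time $(1+R_K)\,n^{O(1)}$.

**The final terms.** Evaluate terms of size at most $m_0$ by Lemma 4.1(a), in polynomial time each.

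In any other final term $A$, neither $\alpha$ nor $\beta$ has a row or column longer than $\delta m$. Suppose $s_\lambda\le A$. Then $s_\lambda\le s_\omega s_\theta$ for some $s_\theta\le s_\alpha*s_\beta$. By Corollary 3.2,
$$\frac{\dim A}{f^\lambda}\ge\frac{f^\alpha f^\beta}{f^\theta}\ge c_b(n+1)^{-b}(H(\alpha)H(\beta))^3.$$
Take $c_b$ rational, and test the inequality between the two outer quantities. If it fails, then $\langle s_\lambda,A\rangle=0$. If it holds, Lemma 4.1(a) computes $\langle s_\lambda,A\rangle$ in time $n^{O(1)}\dim A/f^\lambda$.

By the bound on the mass, evaluating (12) takes time $(1+R_K)\,n^{O(1)}$. ∎

## 6. Plethysm coefficients

Let $\mu\vdash d$, $\nu\vdash m$ and $n=dm$. If $m=1$ then $s_\mu[s_\nu]=s_\mu$, so assume $m\ge2$.

The coefficient $a^\lambda_{\mu\nu}$ is the multiplicity in $S^\lambda$ of an irreducible $S_m\wr S_d$-module of dimension $f^\mu(f^\nu)^d$. On the base group $S_m^d$, that module is a multiple of $(S^\nu)^{\otimes d}$. In particular, for any $\alpha$ and $\xi$,
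$$s_\alpha\le s_\xi[s_\nu]\quad\Longrightarrow\quad f^\alpha\ge f^\xi(f^\nu)^{|\xi|}.\tag{13}$$

Put $\operatorname{aft}(\lambda)=|\lambda|-\max(\lambda_1,\lambda_1')$. We use Roichman's theorem [Ro] in the following equivalent form. There is $c_0>0$ such that, for $n\ge5$, $\lambda\vdash n$, and $\sigma\in S_n$ moving exactly $s$ points,
$$|\chi^\lambda(\sigma)|/f^\lambda\le\exp\big(-c_0\,s\operatorname{aft}(\lambda)/n\big).\tag{14}$$
Below, the *fraction* occupied by a subspace is its dimension divided by the dimension of the whole space.

**Lemma 6.1.** There is an absolute $c_1>0$ with the following property. If $\nu\vdash m$, $f^\nu>1$ and $\alpha\vdash2m$, then the $\nu$-isotypic subspace for $S_m\subset S_{2m}$ occupies a fraction at most $1-c_1$ of $S^\alpha$.

*Proof.* Note that $m\ge3$. Let $j=\operatorname{aft}(\alpha)$. If $j=0$, the subspace is zero.

Suppose $1\le j\le m/100$. Conjugating both partitions if necessary, write $\alpha=(2m-j,\bar\alpha)$. By (3), $S^\alpha$ occupies a fraction at least $0.99$ of the induced module $V$ with character $h_{2m-j}s_{\bar\alpha}$.

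The restriction of $V$ to $S_m$ is a sum of modules with characters $h_{m-i}s_\gamma$, where $\gamma\vdash i\le j$. Those with a given $i$ occupy the fraction $\binom mi\binom m{j-i}/\binom{2m}j$. This is at most $2/3$: the distribution is symmetric about $j/2$, and a central atom is at most four times each of its two neighbours.

By (3), $S^{(m-i,\gamma)}$ occupies at least $98/99$ of the module $h_{m-i}s_\gamma$. It differs from $S^\nu$ unless $i=m-\nu_1$. So the fraction in the lemma is at most $(2/3+1/99)/0.99<3/4$.

Now suppose $j>m/100$, and write the fraction as $1-\epsilon$. For an $m$-set $I\subset[2m]$, let $T_I$ be the sum of all transpositions in $I$. On the $\nu$-isotypic subspace for the symmetric group of $I$, it acts by a scalar independent of $I$. Choose an $(m-2)$-set $J$ disjoint from $\{1,2,3,4\}$. Then
$$Z:=T_{J\cup\{1,3\}}-T_{J\cup\{1,4\}}-T_{J\cup\{2,3\}}+T_{J\cup\{2,4\}}=(13)-(14)-(23)+(24)$$
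vanishes on the intersection of four such subspaces. So its rank on $S^\alpha$ is at most $4\epsilon f^\alpha$.

The element $Z$ is nonzero on every irreducible $S_4$-module of dimension greater than one. On the permutation module it kills the invariant vector and sends the basis vector $v_1$ to $v_3-v_4$. This handles $(3,1)$ and its sign twist. On $(2,2)$ it acts as twice the difference of two distinct reflections.

These modules have dimension at most three, so together they occupy a fraction at most $12\epsilon$ of $S^\alpha$. A 3-cycle acts trivially on the one-dimensional modules. Hence (14) gives
$$1-24\epsilon\le\chi^\alpha((123))/f^\alpha\le e^{-3c_0/200},$$
which bounds $\epsilon$ from below. ∎

**Lemma 6.2.** There is an absolute $c_2>0$ such that, if $m\ge2$, $d\ge3$ and $a^\lambda_{\mu\nu}>0$, then
$$R_P\ge\exp\big(c_2\min(d,\operatorname{aft}(\lambda))\big).$$

*Proof.* Let $\phi$ be the fraction of $S^\lambda$ that is $(S^\nu)^{\otimes d}$-isotypic for $S_m^d$. Then $1/R_P\le\phi$.

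If $f^\nu>1$, pair up the blocks and restrict first to $S_{2m}^{\lfloor d/2\rfloor}$. Apply Lemma 6.1 to each tensor factor of each irreducible constituent. This gives $\phi\le(1-c_1)^{\lfloor d/2\rfloor}$.

If $f^\nu=1$, conjugating both $\lambda$ and $\nu$ does not change $\phi$, so assume $\nu=(m)$. The group $S_m^d$ contains $t=d\lfloor m/2\rfloor\ge n/3$ disjoint transpositions, and they fix the isotypic subspace pointwise. Averaging (14) over the group they generate gives
$$\phi\le\Big(\frac{1+e^{-2c_0\operatorname{aft}(\lambda)/n}}2\Big)^t\le e^{-c_2\operatorname{aft}(\lambda)}$$
for small enough $c_2$. ∎

### Proof of Theorem B for large $d$

We may take $\varepsilon$ rational. Choose an integer $b\ge\max(b_0,3)$ with $18(1+c_2^{-1}\log b)/b\le\varepsilon$, and put $d_0=b$. We claim that for $d\ge d_0$,
$$a^\lambda_{\mu\nu}>0\quad\Longrightarrow\quad H(\lambda)^3\le n^{O_\varepsilon(1)}R_P^{\,\varepsilon}.\tag{15}$$
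This suffices: output zero if the inequality fails, and use Lemma 4.1(b) if it holds.

Assume the coefficient is positive, and put $a=\operatorname{aft}(\lambda)$.

Suppose first that $a<d$. A partition of $a$ has at most $3\sqrt a$ lines. Indeed, at most $\sqrt a$ are longer than $\sqrt a$, and the rest come from a diagram inside a square of side $\sqrt a$. Hence
$$H(\lambda)^3\le(n+1)^3(a+1)^{9\sqrt a}=O_\varepsilon\big((n+1)^3e^{\varepsilon c_2a}\big),$$
and Lemma 6.2 gives (15).

Now suppose $a\ge d$. Write $d=d_1+\dots+d_b$ with parts differing by at most one, so that $d/(2b)\le d_l\le2d/b$. Choose $\mu^l\vdash d_l$ with $s_\mu\le\prod s_{\mu^l}$. Then $f^\mu\le b^d\prod f^{\mu^l}$ and
$$s_\lambda\le s_\mu[s_\nu]\le\prod_ls_{\mu^l}[s_\nu].$$
So there are $s_{\alpha^l}\le s_{\mu^l}[s_\nu]$ with $c^\lambda_{\alpha^1\dots\alpha^b}>0$. By (13), $\prod f^{\alpha^l}\ge b^{-d}f^\mu(f^\nu)^d$. Theorem 3.1 and Lemma 6.2 give
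$$c_b(n+1)^{-b}H(\lambda)^{b/6}\le b^dR_P\le R_P^{\,1+c_2^{-1}\log b}.$$
Raising this to the power $18/b$ proves (15). ∎

### Proof of Theorem B for bounded $d$

Take $\varepsilon=1$ above. It remains to treat $d<d_0$, where $d_0$ is now an absolute constant. In this range $f^\mu=O(1)$. Expanding $s_\mu$ in power sums, it suffices to compute, for each $\rho=(\rho_1,\dots,\rho_t)\vdash d$,
$$\Big\langle s_\lambda,\prod_lp_{\rho_l}[s_\nu]\Big\rangle=\sum_{\alpha^l\vdash\rho_lm}c^\lambda_{\alpha^1\dots\alpha^t}\prod_l\langle s_{\alpha^l},p_{\rho_l}[s_\nu]\rangle.\tag{16}$$
By (13), only tuples with $f^{\alpha^l}\ge(f^\nu)^{\rho_l}$ for all $l$ contribute. These have $\prod f^{\alpha^l}\ge(f^\nu)^d$. So Lemma 4.2(b) lists them, with their multiplicities, in time $(1+R_P)\,n^{O(1)}$.

To evaluate a factor, let $\alpha\vdash km$. Littlewood's rule [Mac, I.5, Example 24] says that $\langle s_\alpha,p_k[s_\nu]\rangle$ vanishes unless $\alpha$ has empty $k$-core. In that case
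$$\langle s_\alpha,p_k[s_\nu]\rangle=\pm\langle G,s_\nu\rangle,$$
where $G$ is the product of the Schur functions of the $k$-quotient of $\alpha$, and the sign is that of any $k$-ribbon tableau of shape $\alpha$. The core, quotient and sign are computable in polynomial time.

The number $\dim G$ counts the standard $k$-ribbon tableaux of shape $\alpha$. The Fomin–Lulov inequality [FL] states that this number is at most $m!\,k^m\big(f^\alpha/(km)!\big)^{1/k}$. Hence
$$\dim G\le e\sqrt m\,(f^\alpha)^{1/k}.$$
By Lemma 4.2(a), we can compute $\langle G,s_\nu\rangle$ in time $n^{O(1)}\big(1+(f^\alpha)^{1/k}/f^\nu\big)$.

For the tuples we retain, each ratio $f^{\alpha^l}/(f^\nu)^{\rho_l}$ is at least one. So such a tuple costs time at most $n^{O(1)}\prod_lf^{\alpha^l}/(f^\nu)^d$. The products $\prod_l f^{\alpha^l}$ sum to at most $f^\lambda$. Therefore (16) is computed in time $(1+R_P)\,n^{O(1)}$. ∎
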